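\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\vvv}{|\!|\!|}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title[Morris's lower bound for the joint spectral radius]{A short proof of Morris's lower bound for the joint spectral radius via rank-one approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
I. D. Morris proved that the normalised spectral radii of products of length at most $n$ approximate the joint spectral radius of a finite set of complex matrices with an error which decays faster than any power of $n$. We give a short, self-contained proof. Passing to an exterior power makes all long products nearly of rank one, after which a three-term inequality for norms replaces the ergodic theory, invariant splittings and cones of the original argument. MSC primary 15A18, secondary 15A60, 37B10.
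\end{abstract}
\maketitle

\section{Introduction}

The \emph{joint spectral radius} of a nonempty bounded set $\mathsf{A}$ of $d\times d$ complex matrices, a notion due to G.-C. Rota and G. Strang \cite{RS}, is
\[\varrho(\mathsf{A}):=\lim_{n\to\infty}\sup\left\{\|M_n\cdots M_1\|^{1/n}\colon M_j\in\mathsf{A}\right\}.\]
By submultiplicativity the limit exists and is an infimum, and it is the same for every operator norm. Writing $\rho$ for the ordinary spectral radius, put
\[\varrho_n^-(\mathsf{A}):=\sup\left\{\rho(M_n\cdots M_1)^{1/n}\colon M_j\in\mathsf{A}\right\}.\]
Gelfand's formula shows that $\varrho_n^-(\mathsf{A})\leq\varrho(\mathsf{A})$ for all $n$. M. A. Berger and Y. Wang \cite{BW} proved that these lower bounds are asymptotically sharp:

\begin{theorem}[Berger--Wang]\label{BWF}
Every nonempty bounded set $\mathsf{A}$ of $d\times d$ complex matrices satisfies $\varrho(\mathsf{A})=\limsup_{n\to\infty}\varrho_n^-(\mathsf{A})$.
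\end{theorem}

The purpose of this article is to give an elementary proof of the following refinement for finite sets, which is the main theorem of \cite{Mo}.

\begin{theorem}[Morris]\label{main}
If $\mathsf{A}$ is a nonempty finite set of $d\times d$ complex matrices, then for each $r\in\mathbb{N}$,
\[0\leq\varrho(\mathsf{A})-\max_{1\leq k\leq n}\varrho_k^-(\mathsf{A})=O\left(n^{-r}\right)\qquad\text{as }n\to\infty.\]
\end{theorem}

For general bounded sets an inequality of J. Bochi \cite{Bo} gives the error term $O(1/n)$, and E. Breuillard \cite{Br} has obtained explicit constants in that inequality. The elementary proofs of Theorem \ref{BWF} by L. Elsner \cite{El} and in \cite{Br} use the pigeonhole principle to find a vector which some product almost fixes, and the resulting rates are only polynomial.

We know of two earlier proofs of superpolynomial convergence. Morris \cite{Mo} chooses an extremal norm, and a minimal subshift along which all products have norm one. He uses subadditive ergodic theory to build a H\"older continuous invariant splitting over this subshift, and an idempotent in a compact semigroup to show that the products act isometrically on one summand. Invariant cones then carry this information to a short periodic orbit supplied by a theorem of X. Bressaud and A. Quas \cite{BQ}. J. Bochi and E. Garibaldi \cite{BG} extend the result to a class of invertible fibre-bunched cocycles, combining \cite{BQ} with dominated splittings over Mather sets.

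From Morris's proof we keep the extremal norm and the use of \cite{BQ}. We need no invariant measures, minimal sets, splittings, semigroups or cones. The point is that in a suitable exterior power \emph{every} long product is exponentially close to rank one. For operators of rank one, the norm of a product is determined by the norms of the factors and of their consecutive pairs. An approximate form of this fact is all that is required to estimate the spectral radius of a periodic product.

The individual devices have precedents. Exterior powers are a standard way of making a top Lyapunov exponent simple (see e.g. \cite{Ra}); related ideas appear in the treatment of Mather sets in \cite{BG} and in the `rank one property' of \cite{Mo2}. Proposition \ref{chain} below is a one-sided relative of the avalanche principle of M. Goldstein and W. Schlag \cite{GS}. Extremal norms go back to \cite{RS,Ba}, and Lemma \ref{cycle}, together with its proof, is due to Bressaud and Quas. We prove everything that we use, apart from Fekete's lemma, Gelfand's formula, the Arzel\`a--Ascoli theorem and textbook linear algebra. In particular we do not use Theorem \ref{BWF}.

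\section{Products close to rank one}

From now on $\|\cdot\|$ is the Euclidean norm and $\vvv\cdot\vvv$ is a general norm on a finite-dimensional complex vector space. The same symbols denote the induced norms of operators and of linear functionals. Given $\vvv\cdot\vvv$, we call an operator $Y$ \emph{$\delta$-thin} if $\vvv Y-R\vvv\leq\delta$ for some operator $R$ of rank at most one.

Let $I$ be a finite alphabet and $(A_i)_{i\in I}$ a family of operators on one space. For a word $w=i_1\cdots i_n$ of length $|w|=n$ we write $A_w:=A_{i_n}\cdots A_{i_1}$, the empty word giving the identity. Thus $A_{uv}=A_vA_u$. A \emph{subword} is a block of consecutive letters.

Our first result says that if thin operators lose no norm when multiplied in consecutive pairs, then they lose very little in longer products.

\begin{proposition}\label{chain}
Let $0\leq\delta\leq 1/12$, and let $Y_1,Y_2,\ldots$ be $\delta$-thin operators such that $\vvv Y_j\vvv=\vvv Y_{j+1}Y_j\vvv=1$ for all $j$. Then $\vvv Y_n\cdots Y_1\vvv\geq(1-6\delta)^n$ for all $n$.
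\end{proposition}

The second allows us to assume that all long products are thin.

\begin{proposition}\label{reduction}
Let $\mathsf{A}=\{A_i\colon i\in I\}$ be a finite set of $d\times d$ complex matrices with $\varrho(\mathsf{A})=1$. Then there are operators $(B_i)_{i\in I}$ on a finite-dimensional complex normed space $(V,\vvv\cdot\vvv)$, and constants $C>0$ and $\xi\in(0,1)$, such that:
\begin{enumerate}
\item[(i)] $\max_{|w|=n}\vvv B_w\vvv=1$ for every $n\geq1$;
\item[(ii)] $B_w$ is $C\xi^{|w|}$-thin for every word $w$;
\item[(iii)] $\rho(B_w)\leq\rho(A_w)$ for every word $w$.
\end{enumerate}
\end{proposition}

Section \ref{three} contains the counting argument which produces short periodic products. The two propositions are proved in sections \ref{four} and \ref{five}, and Theorem \ref{main} is deduced in section \ref{six}. Section \ref{seven} comments on the error term.

\section{Short cycles of words}\label{three}

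The following lemma is the argument of Bressaud and Quas \cite{BQ} (also reproduced in \cite{Co}), phrased in terms of words.

\begin{lemma}\label{cycle}
Let $\LL$ be a set of words over a finite alphabet which contains words of every positive length, and contains all nonempty subwords of its elements. Then for each $\ell\geq1$ there are $q=q(\ell)\geq1$ words $u_1,\ldots,u_q\in\LL$ of length $\ell$ such that
\[u_1u_2,\ \ldots,\ u_{q-1}u_q,\ u_qu_1\in\LL,\]
where $q(\ell)=e^{o(\ell)}$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
Let $s(\ell)$ be the number of words of length $\ell$ in $\LL$. Since $1\leq s(k+\ell)\leq s(k)s(\ell)$, Fekete's lemma gives
\[\lambda:=\lim_{\ell\to\infty}s(\ell)^{1/\ell}=\inf_{\ell\geq1}s(\ell)^{1/\ell}\geq1.\]
Form the directed graph whose vertices are these $s(\ell)$ words, with an edge $u\to v$ whenever $uv\in\LL$; loops are allowed. We are looking for a short closed walk.

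Suppose that $g\geq1$ and that no closed walk has between $1$ and $g$ edges. Cutting a word of length $g\ell$ in $\LL$ into blocks of length $\ell$ gives a walk $v_1\to\cdots\to v_g$, whose vertices must be distinct. The set of these vertices determines their order. Indeed, a walk through them in any other order would visit some $v_{j+1}$ before $v_j$, and adding the edge $v_j\to v_{j+1}$ to the segment between these visits would give a closed walk with at most $g$ edges. Hence
\[\lambda^{g\ell}\leq s(g\ell)\leq\binom{s(\ell)}{g}\leq\left(\frac{e\,s(\ell)}{g}\right)^g,\]
that is, $g\leq e\,s(\ell)\lambda^{-\ell}$. There is therefore a closed walk with $q$ edges, where
\begin{equation}\label{girth}
1\leq q\leq 1+e\,s(\ell)\lambda^{-\ell}=e^{o(\ell)}.
\end{equation}
Its successive vertices are the required words.
\end{proof}

\section{Proof of Proposition \ref{chain}}\label{four}

An operator $R$ of rank at most one has the form $v\mapsto\varphi(v)u$, and its norm is $\vvv\varphi\vvv\cdot\vvv u\vvv$. For all operators $X$ and $Z$ we therefore have
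\begin{equation}\label{rankone}
\vvv XR\vvv\cdot\vvv RZ\vvv=\vvv R\vvv\cdot\vvv XRZ\vvv,
\end{equation}
both sides being equal to $\vvv\varphi\vvv\cdot\vvv Xu\vvv\cdot\vvv\varphi\circ Z\vvv\cdot\vvv u\vvv$.

Put $a_j:=\vvv Y_j\cdots Y_1\vvv$ and $a_0:=1$. It suffices to show that $a_j\geq(1-6\delta)a_{j-1}$ for all $j\geq1$. This is true for $j=1$. Assume it for some $j$, so that in particular $a_{j-1}\leq2a_j$. Apply \eqref{rankone} with $X=Y_{j+1}$, with $Z=Y_{j-1}\cdots Y_1$ (the identity if $j=1$), and with $R$ chosen so that $\vvv Y_j-R\vvv\leq\delta$. Estimating each of the four norms by the triangle inequality gives
\[(1-\delta)(a_j-\delta a_{j-1})\leq(1+\delta)(a_{j+1}+\delta a_{j-1}).\]
Thus
\[(1+\delta)a_{j+1}\geq(1-\delta)a_j-2\delta a_{j-1}\geq(1-5\delta)a_j\geq(1+\delta)(1-6\delta)a_j,\]
which completes the induction.\qed

\section{Proof of Proposition \ref{reduction}}\label{five}

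We first obtain thinness from an exterior power. Let $\sigma_1(M)\geq\sigma_2(M)\geq\cdots$ be the singular values of a matrix $M$. Recall that $M\mapsto\wedge^kM$ is multiplicative, that $\wedge^0M=1$, and that the singular values (respectively eigenvalues) of $\wedge^kM$ are the products of $k$ singular values (respectively eigenvalues) of $M$ with distinct indices.

For $0\leq k\leq d$ let $\gamma_k$ be the joint spectral radius of $\{\wedge^kA_i\colon i\in I\}$. Then $\gamma_1=1$, and $\gamma_k\leq1$ because $\|{\wedge^kM}\|\leq\|M\|^k$. Let $p\geq1$ be the largest index with $\gamma_p=1$, and let $D_i:=\wedge^pA_i$, acting on $E:=\wedge^p\CC^d$. If $p<d$, then every $d\times d$ matrix $M$, with singular values $\sigma_j$, satisfies
\[\sigma_2(\wedge^pM)^2=(\sigma_1\cdots\sigma_{p-1}\sigma_{p+1})^2\leq\|{\wedge^{p-1}M}\|\cdot\|{\wedge^{p+1}M}\|.\]
Since $\gamma_{p-1}\gamma_{p+1}<1$, there are $C_0>0$ and $\xi\in(0,1)$ such that $\sigma_2(D_w)\leq C_0\xi^{|w|}$ for all $w$. Truncating the singular value decomposition gives operators $R_w$ of rank at most one with
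\begin{equation}\label{thin}
\|D_w-R_w\|\leq C_0\xi^{|w|}.
\end{equation}
If $p=d$ then $\dim E=1$, and \eqref{thin} holds with $R_w=D_w$.

Next we construct the norm. For $0<t<1$ define a norm on $E$ by
\[N_t(v):=\sup_w t^{|w|}\|D_wv\|.\]
The supremum runs over all words, including the empty one, and is finite because $\gamma_p=1$. Separating off the first letter of $w$ shows that
\[N_t(v)=\max\Big\{\|v\|,\ t\max_{i\in I}N_t(D_iv)\Big\}.\]
The numbers $c_t:=\max_{\|v\|=1}N_t(v)$ increase to a limit $c\in[1,\infty]$ as $t\uparrow1$. The norms $N_t/c_t$ are $1$-Lipschitz, so by the Arzel\`a--Ascoli theorem they converge locally uniformly, along some sequence $t\uparrow1$, to a seminorm $N$. We have $\max_{\|v\|=1}N(v)=1$ and, with $1/\infty:=0$,
\begin{equation}\label{seminorm}
N(v)=\max\Big\{\|v\|/c,\ \max_{i\in I}N(D_iv)\Big\}.
\end{equation}
In particular $N(D_iv)\leq N(v)$, so $K:=\{v\colon N(v)=0\}$ is a proper subspace of $E$ which every $D_i$ maps into itself. Let $V:=E/K$, and let $\vvv\cdot\vvv$ and $B_i$ be the norm and the operators induced on $V$ by $N$ and $D_i$. Then $\vvv B_w\vvv\leq1$ for all $w$. We check the three properties in turn.

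(i) If $c<\infty$ then $K=\{0\}$ by \eqref{seminorm}. The operators $B_i=D_i$ then have joint spectral radius $1$, which forces $\max_{|w|=n}\vvv B_w\vvv\geq1$ for all $n$. If $c=\infty$ then iterating \eqref{seminorm} gives $N(v)=\max_{|w|=n}N(D_wv)$, and the same conclusion follows.

(ii) Let $P\colon E\to V$ be the quotient map and $S\colon V\to E$ a fixed linear right inverse of $P$. Then $B_w=PD_wS$, and $PR_wS$ has rank at most one. By \eqref{thin} these two operators differ in norm by at most $C\xi^{|w|}$, with $C$ independent of $w$.

(iii) Every eigenvalue of $B_w$ is an eigenvalue of $D_w=\wedge^pA_w$. Since $\rho(A_w)\leq\varrho(\mathsf{A})^{|w|}=1$, we obtain $\rho(B_w)\leq\rho(A_w)^p\leq\rho(A_w)$.\qed

\section{Proof of Theorem \ref{main}}\label{six}

We have $0\leq\varrho_k^-(\mathsf{A})\leq\varrho(\mathsf{A})$ for all $k$. This settles the case $\varrho(\mathsf{A})=0$, and in any other case we rescale so that $\varrho(\mathsf{A})=1$. Take $(B_i)$, $C$ and $\xi$ from Proposition \ref{reduction}, and let
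\[\LL:=\{w\colon\vvv B_w\vvv=1\}.\]
By (i) this set contains words of every length and, since $\vvv B_i\vvv\leq1$, all subwords of its elements.

Let $\ell$ be so large that $\delta:=C\xi^\ell\leq1/12$, take $u_1,\ldots,u_q$ from Lemma \ref{cycle}, and put $w:=u_1\cdots u_q$. By (ii) and the definition of $\LL$, the periodic sequence
\[B_{u_1},\ldots,B_{u_q},B_{u_1},\ldots,B_{u_q},\ldots\]
satisfies the hypotheses of Proposition \ref{chain}. Hence $\vvv B_w^j\vvv\geq(1-6\delta)^{qj}$ for all $j\geq1$. Gelfand's formula and (iii) give $\rho(A_w)\geq\rho(B_w)\geq(1-6\delta)^q$, and as $|w|=q\ell$ we conclude that
\begin{equation}\label{key}
\varrho^-_{q\ell}(\mathsf{A})\geq(1-6\delta)^{1/\ell}\geq1-6C\xi^\ell.
\end{equation}

Finally, fix $r$ and choose $\ell:=\lceil r\log n/\log(1/\xi)\rceil$. Then $\xi^\ell\leq n^{-r}$, while $q\ell=e^{o(\ell)}=n^{o(1)}$ as $n\to\infty$. For all large $n$ we therefore have $q\ell\leq n$, and \eqref{key} yields
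\[\max_{1\leq k\leq n}\varrho_k^-(\mathsf{A})\geq1-6Cn^{-r}.\]
This proves the theorem.\qed

\section{Discussion of the error term}\label{seven}

The error in \eqref{key} is exponentially small in $\ell$, so the rate in Theorem \ref{main} is governed by the length of the cycle, and hence by \eqref{girth}. Better information about the set $\LL$ of section \ref{six} translates directly into a better rate. For example, suppose that $s(\ell)=O(\ell^b\lambda^\ell)$ for some $b\geq0$. Then $q\ell=O(\ell^{b+1})$, and taking $\ell$ to be the integer part of a small multiple of $n^{1/(b+1)}$ in \eqref{key} gives
\[\varrho(\mathsf{A})-\max_{1\leq k\leq n}\varrho_k^-(\mathsf{A})=O\left(\exp\left(-\kappa n^{1/(b+1)}\right)\right)\]
for some $\kappa>0$.

In general Fekete's lemma says nothing about how fast $s(\ell)^{1/\ell}$ converges. The implied constant in Theorem \ref{main} thus remains ineffective, as it is in \cite{Mo}. The count in Lemma \ref{cycle} is also where the finiteness of $\mathsf{A}$ is essential; the obstruction for infinite compact sets is described in \cite{Mo}.

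\end{document}
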